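\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The optimal decay rate of the Fourier coefficients for products of Laplace--Beltrami eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi_i$ be the Laplace eigenfunctions, with eigenvalues $\la_i^2$, of a closed real-analytic Riemannian manifold of dimension $d$. Let $R$ be the radius of the largest Grauert tube on which they are all holomorphic. We show that for every $0<\tau<R$ the $i$-th Fourier coefficient of $\phi_{k_1}\cdots\phi_{k_n}$ is at most $K^n e^{-\tau(\la_i-\sum\la_{k_j})}\prod_{j\ge2}(1+\la_{k_j})^{(d-1)/4}$, where $\la_{k_1}$ is the largest frequency in the product. The power $(d-1)/4$ is sharp. The range of $\tau$ is optimal on every manifold: beyond $R$, the estimate fails for two factors, even with an arbitrary subexponential loss.
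\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a closed connected real-analytic Riemannian manifold of dimension $d\ge2$. Fix a real orthonormal basis of eigenfunctions of the positive Laplacian,
$$\Delta\phi_i=\la_i^2\phi_i,\qquad 0=\la_0<\la_1\le\la_2\le\cdots,$$
and write $c_i(f):=\int_M f\phi_i$. On a flat torus, a product $f=\phi_{k_1}\cdots\phi_{k_n}$ has no frequency above $\sum\la_{k_j}$. On other manifolds it may have a tail. We ask for the best exponential rate at which this tail decays, uniformly in the factors.

For fixed factors on a hyperbolic manifold, Sarnak \cite{Sarnak} obtained the rate $\pi/2$, and the prefactor was sharpened in \cite{BR,KS}. Zelditch \cite[Proposition 1]{Z1} gave a bound for $c_i(\phi_k^2)$ on analytic manifolds, at rates below an analytic tube radius and with a constant depending on $k$. On smooth manifolds, Wyman \cite{W} and Wyman, Xi and Zhang \cite{WXZ} proved rapid decay beyond $(1+\eps)\sum\la_{k_j}$.

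Charron and Pagano \cite[Theorem 1.1]{CP} obtained an exponential bound that is uniform in the factors. They showed that there are $c(M),C(M)>0$ such that, for positive indices,
\begin{equation}\label{eq:CP}
\Big|\int_M\phi_i\prod_{j\le n}\phi_{k_j}\Big|\le e^{-c\la_i}\prod_{j\le n}e^{C\la_{k_j}}.
\end{equation}
For two factors, Greilhuber and Speciel \cite[Theorem 2.1]{GrS} recently proved that
\begin{equation}\label{eq:GrS}
\Big|\int_M\phi_i\phi_j\phi_k\Big|\le C(1+\la_i+\la_j+\la_k)^b\,e^{-a(\la_i-\la_j-\la_k)}
\end{equation}
for some $a>0$ and $b\geq0$. They also proved that such decay forces a smooth metric to be analytic. We determine the supremum of the admissible rates $a$ on every analytic manifold, and we prove the estimate in that whole range with the optimal power and any number of factors.

\subsection{Main results}

Put $X_r:=\{v\in TM:|v|<r\}$. When $X_r$ carries the adapted complex structure (Section \ref{sec:tubes}), it is a complexification of $M$ called the Grauert tube of radius $r$. Define
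$$R:=\sup\{r:\ X_r\text{ is a Grauert tube and every }\phi_i\text{ extends holomorphically to }X_r\}\in(0,\infty].$$
For instance, $R=\infty$ for flat tori and round spheres, and $R=\pi/2$ in constant curvature $-1$.

\begin{theorem}\label{thm:main}
For every $0<\tau<R$ there is $K=K(M,g,\tau)$ such that, for all $n\ge2$ and $k_1\ge\dots\ge k_n\ge0$,
\begin{equation}\label{eq:main}
\bigg(\sum_i e^{2\tau\la_i}\Big|\int_M\phi_i\prod_{j\le n}\phi_{k_j}\Big|^2\bigg)^{1/2}\le K^n\prod_{j=1}^n e^{\tau\la_{k_j}}\prod_{j=2}^n(1+\la_{k_j})^{\frac{d-1}{4}}.
\end{equation}
\end{theorem}

No power of the largest frequency $\la_{k_1}$ is lost. The following tail bound is immediate.

\begin{corollary}
In the same setting, let $f=\prod_{j\le n}\phi_{k_j}$ and $\Lambda=\sum_{j\le n}\la_{k_j}$. For all $t\ge0$,
$$\Big(\sum_{\la_i\ge\Lambda+t}|c_i(f)|^2\Big)^{1/2}\le K^ne^{-\tau t}\prod_{j=2}^n(1+\la_{k_j})^{\frac{d-1}{4}}.$$
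\end{corollary}

\begin{remark}\label{rem:sharp}
We prove \eqref{eq:main} more generally for spectral clusters of unit width. In that form the exponent $(d-1)/4$ cannot be lowered on any manifold. For eigenfunctions it cannot be lowered on the round sphere. See Section \ref{sec:power}.
\end{remark}

Our second theorem shows that $R$ is the exact threshold. Let $\A_r$ be the space of $f\in L^2(M)$ such that $c_i(f)=O(e^{-s\la_i})$ for every $s<r$.

\begin{theorem}\label{thm:converse}
For $0<r<\infty$ the following are equivalent.
\begin{itemize}
\item[(a)] $r\le R$.
\item[(b)] For every $0<\tau<r$, the estimate \eqref{eq:main} holds with some $K$.
\item[(c)] $\A_r$ is closed under multiplication.
\item[(d)] For every $0<c<r$ there is $K$ such that $\big|\int_M\phi_i\phi_j\phi_k\big|\le Ke^{-c\la_i+r(\la_j+\la_k)}$ for all $i,j,k$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:constants}
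The supremum of the rates $a$ for which \eqref{eq:GrS} holds with some $b$ and $C$ equals $R$. If a factor $K^n$ is allowed in \eqref{eq:CP}, then the infimum of the admissible $C$ equals $c$ when $0<c<R$, and is strictly larger than $c$ (possibly infinite) when $c>R$.
\end{corollary}

\begin{remark}
A Grauert tube of radius $r$ exists only if all sectional curvatures are at least $-\pi^2/(4r^2)$ \cite{LS}. Hence \eqref{eq:GrS} implies the curvature bound $-\pi^2/(4a^2)$. We do not decide whether \eqref{eq:main} holds at the endpoint $\tau=R$.
\end{remark}

For small $\tau$, Theorem \ref{thm:main} can be deduced from Boutet de Monvel's theorem \cite{BdM} and Zelditch's sharp bound on complexified eigenfunctions \cite{Z2} (see also \cite{CR}), by refining the arguments of \cite{Z1,GrS}. The main work here lies in reaching $R$ and in showing that one cannot go further. The complexified Laplacian may have poles inside $X_R$, and the conclusion of Boutet de Monvel's theorem can then fail below $R$ (Section \ref{sec:example}). We use that theorem only on thin tubes.

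Two other ideas have antecedents. The algebraic step at the poles adapts the trivial monodromy computations of Duistermaat and Gr\"unbaum \cite{DG} and of Chalykh, Feigin and Veselov \cite{CFV}. The idea of turning decay of triple products into holomorphic extension along geodesics is due to Greilhuber and Speciel \cite[Section 3]{GrS}. They obtain a strip of some width from a polynomial loss, whereas we need the exact width from a subexponential loss.

\section{Definitions and notation}

\subsection{Spectral notation}
Set $\kappa:=(d-1)/4$ and $P:=\sqrt\Delta$. We write $\|f\|$ for the $L^2(M)$ norm and $\|f\|_s:=\|e^{sP}f\|$. By Weyl's law, $\A_r$ is the Fr\'echet space defined by the norms $\|\cdot\|_s$ with $s<r$. For an integer $\la\ge1$, let $V_\la$ be the span of the $\phi_j$ with $\la-1\le\la_j<\la$, and let $\Pi_\la$ be the orthogonal projection onto it. The space of finite linear combinations of eigenfunctions is $\V$. The imaginary unit is $\ii$.

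\subsection{Grauert tubes}\label{sec:tubes}
Let $\rho(v):=|v|$ on $TM$, let $\Theta$ be the Liouville form of $TM\simeq T^*M$, and let $\gamma_v$ be the geodesic with initial velocity $v$. We identify $M$ with the zero section and extend each geodesic to $\C$ by $\gamma(t+\ii s):=s\dot\gamma(t)\in TM$. A complex structure on $X_r$ is \emph{adapted} if these maps are holomorphic wherever they take values in $X_r$. The images of $\{0<\Im\zeta<r\}$ under unit-speed geodesics are the \emph{leaves}. They foliate $X_r\setminus M$, and $\rho=\Im\zeta$ on each of them.

We use the following facts from \cite{GS,LS,Lem}. An adapted structure exists for small $r$. Whenever it exists it is unique and real-analytic, $M$ is maximally totally real, and
\begin{equation}\label{eq:kahler}
\partial\rho^2=\rho\,d\rho-\ii\Theta,\qquad \omega:=-d\Theta=\ii\partial\bar\partial\rho^2>0.
\end{equation}
Off $M$, the function $\rho$ is plurisubharmonic, and the kernel of its Levi form is the complex tangent line of the leaf. Near $M$, we have $\rho^2(z)=-\frac14\operatorname{dist}^2(z,\bar z)$, with the squared distance continued holomorphically.

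Holomorphic extensions keep the name of the original function. For $f$ holomorphic on $X_r$, put
$$I_f(s):=\Big(\int_{SM}|f(\gamma_v(\ii s))|^2\,dv\Big)^{1/2},\qquad |s|<r,$$
where $dv$ is Liouville measure. Replacing $\ii s$ by $t+\ii s$ does not change the integral. Thus $\log I_f$ is convex, by subharmonicity. It is also even, so it is nondecreasing for $s\geq0$.

\subsection{Thin tubes}
There is $0<r_0\le R$ for which the following two results hold.

\begin{theorem}[Boutet de Monvel \cite{BdM}; proofs in \cite{Leb,St,Z1}]\label{thm:BdM}
Let $0<s<r_0$. A function $f$ on $M$ extends to an element of the Hardy space of $X_s$ if and only if $\|(1+P)^{-\kappa}f\|_s<\infty$. This quantity is then comparable to $I_f(s)$, with constants independent of $f$.
\end{theorem}

In particular, $\|f\|_s\le C\sup_{X_{s'}}|f|$ and $\sup_{X_s}|f|\le C\|f\|_{s'}$ for $0<s<s'<r_0$.

\begin{theorem}[{Zelditch \cite[Theorems 1 and 2]{Z1}}]\label{thm:weyl}
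On $X_{r_0}\setminus M$, the functions
$$\la^{-(d+1)/2}\sum_{\la_j\le\la}e^{-2\la_j\rho}|\phi_j|^2$$
converge locally uniformly to a positive limit as $\la\to\infty$. Consequently $\frac1{2\la}\log\sum_{\la_j\le\la}|\phi_j|^2\to\rho$ there.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the proof}
In Section \ref{sec:laplacian} we continue $\Delta$ to $X_R$, with poles along a hypersurface $Z$. In Section \ref{sec:local} we show that $\Delta$ acts approximately as multiplication by $\mu^2$ on a function that grows like $e^{\mu\rho}$, even near $Z$. In Section \ref{sec:transport} a maximum principle turns this into sharp bounds, at every radius below $R$, for the growth of clusters and for Fourier coefficients. The bound on coefficients applies to a function $f$ provided that no $\Delta^kf$ has a pole. Section \ref{sec:poles} verifies this condition for products of eigenfunctions, and Section \ref{sec:final} combines the bounds.

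\subsection{The Laplacian on the tube}\label{sec:laplacian}
The continuation of the metric and its singular set are studied in \cite{AB,Song}. We prove the statement that we need.

\begin{lemma}\label{lem:G}
The dual metric $g^{-1}$ extends to a holomorphic symmetric tensor $G$ on $X_R$. If $\partial_\zeta$ denotes the $(1,0)$ derivative along the leaves, then on $X_R\setminus M$
\begin{equation}\label{eq:eikonal}
2\ii\,G(\partial\rho,\cdot)=\partial_\zeta,\qquad G(\partial\rho,\partial\rho)=-\tfrac14.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\rho^2/2$. Local holomorphic functions $u,v$ Poisson commute, because $\omega$ has type $(1,1)$. By the Jacobi identity, $\{\{H,u\},v\}$ is symmetric in $u$ and $v$. It therefore depends only on $du$ and $dv$, and it defines a real-analytic tensor $G(du,dv)$ on $X_R$.

For a function $u$ on $M$, set $u_t(\xi)=u(\gamma_\xi(t))$. The geodesic flow preserves $\omega$ and $H$, so $\{\{H,u_t\},v_t\}=(g^{-1}(du,dv))_t$ for real $t$. For analytic $u,v$ and small $\xi$ we may continue this identity to $t=\ii$. Thus $G$ is the holomorphic extension of $g^{-1}$ near $M$, and it is holomorphic everywhere by analyticity.

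By the Gauss lemma, the gradient of $\operatorname{dist}^2(\cdot,\gamma(b))$ at $\gamma(a)$ is $2(a-b)\dot\gamma(a)$. Continuing to $a=\zeta$, $b=\bar\zeta$ gives the first identity in \eqref{eq:eikonal} near $M$, and hence everywhere. Applying it to $\rho$ gives the second.
\end{proof}

In holomorphic coordinates, with $\delta:=\det(G^{jk})$, the Laplacian therefore continues as
\begin{equation}\label{eq:Delta}
\Delta f=-\sum_{j,k}\partial_j(G^{jk}\partial_kf)+\frac12\sum_{j,k}\frac{\partial_j\delta}{\delta}\,G^{jk}\partial_kf.
\end{equation}
The set $Z:=\{\delta=0\}$ is a complex hypersurface, possibly empty. It avoids a neighbourhood of $M$, so the zeros of $\delta$ along any leaf are isolated.

Around each $z_0\in X_R\setminus M$ there are holomorphic coordinates $(\zeta,w)\in\C\times\C^{d-1}$, centred at $z_0$, in which the local leaf is $\{w=0\}$ and
\begin{equation}\label{eq:coords}
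\rho=\rho(z_0)+\Im\zeta+O(|w|^2),\qquad G^{\zeta w_a}=O(|w|),\qquad G^{\zeta\zeta}=1+O(|w|^2).
\end{equation}
To obtain them, first straighten the leaf and use its parameter as $\zeta$. The functions $\partial_{w_a}\rho(\zeta,0)$ are holomorphic, since the leaf is in the kernel of the Levi form. Replacing $\zeta$ by $\zeta+2\ii\sum_aw_a\partial_{w_a}\rho(\zeta,0)$ gives the first relation. The other two follow from the two identities \eqref{eq:eikonal}, in that order. For $z_0$ in a compact set, these charts can be chosen with a fixed size and uniform bounds.

\subsection{A local estimate across the poles}\label{sec:local}

\begin{proposition}\label{prop:local}
Let $\mathcal J\subset(0,R)$ be a compact interval. Suppose that $\mu\ge0$, $0<\ell\le1$ and $[s-\ell,s+\ell]\subset\mathcal J$. If $f$ and $\Delta f$ are holomorphic on $X_R$, then
\begin{align}
e^{-\mu s}I_{(\Delta-\mu^2)f}(s)&\le C_{\mathcal J}\Big(\frac\mu\ell+\frac1{\ell^2}\Big)\max_{|s'-s|\le\ell}e^{-\mu s'}I_f(s'),\label{eq:local}\\
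e^{-\mu s}\sup_{\partial X_s}|f|&\le C_{\mathcal J,\ell}\,(1+\mu)^{2\kappa}\max_{|s'-s|\le\ell}e^{-\mu s'}I_f(s').\label{eq:localsup}
\end{align}
\end{proposition}

\begin{proof}
Put $\mu_*=\mu+1/\ell$. In the coordinates \eqref{eq:coords} at $z_0\in\partial X_s$, consider the polydisc
$$Q=Q(z_0)=\{|\zeta|\le c\ell,\ |w_a|\le c\mu_*^{-1/2}\},$$
where $c>0$ is small and fixed. Let $v=e^{\ii\mu\zeta}f$. On $Q$ we have $|\rho-s|\le\ell$ and $|v|\asymp|f|e^{-\mu(\rho-s)}$. The mean value inequality gives
\begin{equation}\label{eq:mean}
S^2:=\sup_{Q/2}|v|^2\le\frac{C\mu_*^{d-1}}{\ell^2}\int_Q|f|^2e^{-2\mu(\rho-s)},
\end{equation}
which proves \eqref{eq:localsup}.

Let $D_\zeta=\partial_\zeta-\ii\mu$, $D_{w_a}=\partial_{w_a}$ and $Y^j=\sum_kG^{jk}D_kv$. By \eqref{eq:coords} and Cauchy's estimates,
$$Y^\zeta=-\ii\mu v+O(S/\ell),\qquad Y^{w_a}=O(\mu_*^{1/2}S)\qquad\text{on }Q/3.$$
The holomorphic function $F=e^{\ii\mu\zeta}(\Delta-\mu^2)f$ equals $-\sum_jD_jY^j-\mu^2v+\frac1{2\delta}\sum_jY^j\partial_j\delta$. The terms $\mu^2v$ cancel, and Cauchy's estimates yield
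\begin{equation}\label{eq:deltaF}
|\delta F|\le C\frac{\mu_*}{\ell}\,S\,\sup_Q|\delta|\qquad\text{on }Q/4.
\end{equation}

We now divide by $\delta$. Let $T=1+\frac12\log(1/\ell)$, so that $e^TQ$ still lies in the chart. The function $h(t)=\log\sup_{e^tQ}|\delta|$ is convex for $t\le T$, and $h(T)\le C$. Since $\delta$ has finite order along every leaf, compactness gives an $N$ such that $\max_{k\le N}|\partial_\zeta^k\delta(0)|$ is bounded below uniformly in $z_0$. Hence $h(-\log8)\ge N\log\ell-C$, and convexity gives
$$h(0)-h(-\log8)\le\frac{\log 8}{T+\log8}\big(C+N\log(1/\ell)\big)\le C.$$
Apply the Poisson inequality on $Q/4$ to the nonpositive function $\log(|\delta|/\sup_Q|\delta|)$, at a point where $|\delta|$ attains its maximum over $Q/8$. It shows that the mean of this function over the distinguished boundary of $Q/4$ is at least $-C$. Taking the same mean of the logarithm of \eqref{eq:deltaF}, we obtain
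\begin{equation}\label{eq:F0}
|F(z_0)|\le C\mu_*S/\ell.
\end{equation}

It remains to integrate in $z_0$. We claim that $z\in Q(z_0)$ implies $z_0\in CQ(z)$. For the $w$ coordinates this holds because the leaves form a smooth foliation. For the first coordinate, $d\zeta=2\ii\partial\rho$ at the centre of each chart, so $\zeta_{z_0}(z)+\zeta_z(z_0)=O(|z-z_0|^2)=O(\ell)$. Since $\partial X_s$ is a graph over $(\Re\zeta,w)$, the set of $z_0\in\partial X_s$ with $z\in Q(z_0)$ has measure $O(\ell\mu_*^{1-d})$. Now \eqref{eq:mean}, \eqref{eq:F0} and Fubini's theorem give \eqref{eq:local}.
\end{proof}

\subsection{From thin tubes to all radii}\label{sec:transport}
Fix a compact interval $\mathcal J\subset(0,R)$ and a small $\eta>0$. For $\la\ge1$ define
$$A:=\frac{\Delta-\la^2}{\la},\qquad\psi(x):=\frac1{\eta^2-x^2},\qquad N_\sigma(f):=\sup_{|s-\sigma|<\eta}I_f(s)\,e^{-\la s-\psi(s-\sigma)}.$$
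The next proposition says that a spectral filter of unit width allows us to change $\sigma$ in either direction.

\begin{proposition}\label{prop:transport}
If the $\eta$-neighbourhoods of $\sigma$ and $\sigma'$ lie in $\mathcal J$, then for all $\la\ge1$ and $f\in\V$,
$$N_{\sigma'}\big(e^{-|\sigma-\sigma'|A^2}f\big)\le C_{\mathcal J,\eta}\,N_\sigma(f).$$
\end{proposition}

\begin{proof}
Assume $f\ne0$. Let $f_t=e^{-tA^2}f$, let $\sigma_t$ move from $\sigma$ to $\sigma'$ at unit speed, and set
$$W(t,s)=\log I_{f_t}(s)-\la s-\psi(s-\sigma_t).$$
This function is smooth and tends to $-\infty$ as $|s-\sigma_t|\to\eta$. It therefore suffices to show that $\partial_tW\le C$ at every maximum point $s$ of $W(t,\cdot)$.

At such a point, $\mu:=\la+\psi'(s-\sigma_t)=(\log I_{f_t})'(s)$ is nonnegative. Put $p=|\mu-\la|$ and $\ell=c(1+p)^{-3/4}$. At distance $y$ from the ends of $(-\eta,\eta)$ we have $1+|\psi'|\asymp y^{-2}$ and $\psi''\asymp y^{-3}$. So for small $c$, the interval $|s'-s|\le2\ell$ lies in the domain of $W(t,\cdot)$, and $\ell^2\psi''\le C$ on it. By maximality and Taylor's formula,
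$$e^{-\mu s'}I_{f_t}(s')\le Ce^{-\mu s}I_{f_t}(s)\qquad\text{for }|s'-s|\le2\ell.$$
Let $B=\Delta-\mu^2$. Since $1/\ell\le C(\la+\mu)$, one or two applications of \eqref{eq:local} give
$$I_{B^kf_t}(s)\le C\big((\la+\mu)(1+p)^{3/4}\big)^kI_{f_t}(s),\qquad k=1,2.$$
We have $\la A=B+(\mu^2-\la^2)$ and $|\mu^2-\la^2|=(\la+\mu)p$. Let $\langle\cdot,\cdot\rangle_s$ be the inner product that defines $I(s)$. Expanding $A^2$, we find
$$\partial_tW\le p-\frac{\Re\langle A^2f_t,f_t\rangle_s}{I_{f_t}(s)^2}\le p-\Big(\frac{\la+\mu}{\la}\Big)^2\Big(p^2-C(1+p)^{7/4}\Big).$$
The right side is bounded above, because $1\le(\la+\mu)/\la\le2+p$.
\end{proof}

\begin{corollary}\label{cor:bounds}
For $u\in V_\la$, locally uniformly in $s\in(0,R)$,
\begin{equation}\label{eq:growth}
I_u(s)\le C\la^{-\kappa}e^{\la s}\|u\|,\qquad\sup_{X_s}|u|\le C\la^\kappa e^{\la s}\|u\|.
\end{equation}
If $a\le R$, $[s-\eta,s+\eta]\subset(0,a)$ and $f\in\A_a$, then $f$ is holomorphic on $X_a$ and
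\begin{equation}\label{eq:coeff}
\|\Pi_\la f\|\le C_{s,\eta}\,\la^\kappa\max_{|s'-s|\le\eta}e^{-\la s'}I_f(s').
\end{equation}
\end{corollary}

\begin{proof}
Decreasing $\eta$ if necessary, fix $\sigma$ with $[\sigma-\eta,\sigma+\eta]\subset(0,r_0)$. Since $|A|\le2$ on $V_\la$, the function $\tilde u=e^{|s-\sigma|A^2}u$ has norm at most $C\|u\|$. Theorem \ref{thm:BdM} at $\sigma\pm\eta$ and log-convexity give $N_\sigma(\tilde u)\le C\la^{-\kappa}\|u\|$. Proposition \ref{prop:transport} gives the same bound for $N_s(u)$. This proves the first part of \eqref{eq:growth}. The second part follows from \eqref{eq:localsup} and the maximum principle.

For $f\in\V$, let $\tilde f=e^{-|s-\sigma|A^2}f$. The same two results give
$$\|\Pi_\la f\|\le C\|\Pi_\la\tilde f\|\le C\la^\kappa N_\sigma(\tilde f)\le C\la^\kappa N_s(f),$$
which implies \eqref{eq:coeff}. For $f\in\A_a$, the series $\sum_\la\Pi_\la f$ converges locally uniformly on $X_a$ by \eqref{eq:growth}, and we pass to the limit.
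\end{proof}

\begin{lemma}\label{lem:member}
If $\Delta^kf$ is holomorphic on $X_R$ for every $k\ge0$, then $f\in\A_R$.
\end{lemma}

\begin{proof}
Let $a=\sup\{s:\|f\|_s<\infty\}$, which is at least $r_0$. Suppose that $a<R$, and fix $b\in(a,R)$ close to $a$. Applying \eqref{eq:local} $k$ times with $\mu=0$ and $\ell=(b-a)/k$ gives $I_{\Delta^kf}(a)\le(C_1k)^{2k}I_f(b)$. Since $\Delta^kf\in\A_a$, the bound \eqref{eq:coeff} shows that for every small $\eps>0$
$$\|\Delta^kf\|_{a-\eps}\le C_\eps I_{\Delta^kf}(a)\le C_\eps(C_1k)^{2k}I_f(b).$$
Thus $\|\cosh(\theta P)f\|_{a-\eps}<\infty$ for some $\theta>0$ that depends only on $C_1$. Taking $\eps<\theta$ contradicts the definition of $a$.
\end{proof}

\subsection{Products of eigenfunctions at the poles}\label{sec:poles}

\begin{proposition}\label{prop:poles}
If $f$ is a finite product of elements of $\V$, then every $\Delta^kf$ is holomorphic on $X_R$. Hence $f\in\A_R$.
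\end{proposition}

The function $\Delta^kf$ is meromorphic, and its polar set is a union of irreducible components of $Z$. Fix a component $Z_0$. It is enough to find one point of $Z_0$, and a $\Delta$-invariant algebra of holomorphic germs at that point which contains all the eigenfunctions. We do this in five steps.

\subsubsection{Step 1: Choosing the point}
The function $\rho$ attains a positive minimum on $Z_0$. Take the coordinates \eqref{eq:coords} at a minimum point. Let $e$ be a reduced local equation of $Z_0$, and let $e_N$ be its lowest homogeneous term. Since $e$ has no zeros where $\rho$ is below the minimum, Hurwitz's theorem applied to $t^{-N}e(t\,\cdot)$ shows that $e_N$ has no zeros in $\{\Im\zeta<0\}$. By homogeneity, $e_N$ is a multiple of $\zeta^N$.

Hence $Z_0$ is given locally by the roots $\zeta_j(w)=o(|w|)$ of a Weierstrass polynomial. Choose $w_0\neq0$ at which the lowest homogeneous term of its discriminant is nonzero. For a small fixed $\theta$ and all small $t>0$, the roots are distinct and holomorphic on the ball $|w-tw_0|<\theta t$. Cauchy's estimates give $d\zeta_j=o(1)$ on the ball of half the radius, as $t\to0$.

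So $Z_0$ contains smooth points of $Z$, arbitrarily near the origin, whose conormal is arbitrarily close to $d\zeta$. We fix such a point, at which the conormal is not $G$-isotropic and $Z$ is transverse to the leaf.

\subsubsection{Step 2: A normal form}
Near this point, solve the noncharacteristic Cauchy problem $G(dx,dx)=1$, $x|_Z=0$. Complete $x$ to holomorphic coordinates $(x,y)$, with $y$ constant along the vector field $G(dx,\cdot)$. Then $\delta$ is $x^{2\beta}$ times a unit, where $2\beta$ is a positive integer, and \eqref{eq:Delta} becomes
\begin{equation}\label{eq:normal}
-\Delta=\partial_x^2-\frac\beta x\partial_x+\sum_{k\ge1}T_k,\qquad T_k=b_{k-1}(y)\,x^{k-1}\partial_x+x^{k-2}L_{k-2}.
\end{equation}
Here $L_{-1}=0$, the $b_l$ are holomorphic, and the $L_l$ are holomorphic differential operators in $y$ with $L_l1=0$.

By transversality, $\Gamma(y,t):=\gamma_{y/|y|}(\ii\rho(y)+t)$, for $y\in Z$ and small $t\in\C$, is a smooth parametrization of a neighbourhood of our point. It is holomorphic in $t$, and $\rho(\Gamma(y,t))=\rho(y)+\Im t$.

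\subsubsection{Step 3: The number $\beta$ is even}
Let $\chi\ge0$ be a nonzero smooth function with compact support in this piece of $Z$. Consider the holomorphic functions
$$a_j(t):=\la_j^\kappa\,e^{-\la_j\rho(y)+\ii\la_jt}\,\phi_j(\Gamma(y,t))\in L^2(\chi\,dy).$$
We claim that along some subsequence, for $t$ near $0$,
\begin{equation}\label{eq:E}
\|a_j(t)\|^2\to E(t),\qquad\text{where $E$ is real-analytic and }E(t)\asymp|t|^\beta.
\end{equation}

By \eqref{eq:growth}, the densities $\nu_j=\la_j^{2\kappa}e^{-2\la_j\rho}|\phi_j|^2$ have locally bounded mass on $X_R\setminus M$. The leaves through $\{\chi>0\}$ fill an open set. Choose a closed ball $O\subset X_{r_0}\setminus(M\cup Z)$ inside it. Theorem \ref{thm:weyl} and Weyl's law give
$$\sum_{0<\la_j\le\la}\la_j^{-2\kappa}\int_O\nu_j\asymp\la^{(d+1)/2}\asymp\sum_{0<\la_j\le\la}\la_j^{-2\kappa}.$$
Hence a subsequence of $\nu_j$ converges weakly to a measure $\nu$ with $\nu(O)>0$. The $a_j$ are locally bounded, by the mean value inequality. Montel's theorem, applied to $\langle a_j(t),a_j(\overline{t'})\rangle$, gives a further subsequence along which $\|a_j(t)\|^2$ converges locally uniformly to a real-analytic function $E$. As distributions, $E=\int\chi(y)\,\nu(y,\cdot)\,dy$.

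The operator \eqref{eq:Delta} contains only holomorphic derivatives, so $\Delta|\phi_j|^2=\la_j^2|\phi_j|^2$ off $Z$. By \eqref{eq:eikonal}, this reads
$$4\la_jG(\partial\rho,\partial\nu_j)=2\la_j(\Delta\rho)\nu_j+\Delta\nu_j.$$
Dividing by $\la_j$ and passing to the limit gives $\partial_\zeta\nu=\ii(\Delta\rho)\nu$ off $M\cup Z$. The conjugate equation holds too, as $\nu$ is real. A leaf with its points in $Z$ removed is connected, so the support of $\nu$ propagates along it. Therefore $E\not\equiv0$.

In the coordinates $(y,t)$, formulas \eqref{eq:eikonal} and \eqref{eq:Delta} show that $\ii\Delta\rho$ equals $\partial_t\delta/(4\delta)$, and hence $\beta/(2t)$, up to a smooth function. It follows that $\big|\nabla(|t|^{-\beta}E)\big|\le C|t|^{-\beta}E$ on a punctured disc. This proves \eqref{eq:E}.

A nonnegative real-analytic function vanishes to even order. Thus $\beta=2m$ for an integer $m\ge1$.

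\subsubsection{Step 4: The obstruction vanishes}
For $u=\sum_{l\geq0} u_l(y)x^l$, the equation $-\Delta u=zu$ is equivalent to
\begin{equation}\label{eq:rec}
l(l-1-2m)\,u_l=zu_{l-2}-\sum_{k=1}^l\big((l-k)b_{k-1}+L_{k-2}\big)u_{l-k},\qquad l\ge1,
\end{equation}
where $u_{-1}=0$. This determines $u_1,\dots,u_{2m}$ from $u_0$ through differential operators that are polynomial in $z$. For $l=2m+1$ the left side is zero, and the right side has the form $p(z)u_0$, with $p(z)$ an operator of the same kind. We claim that $p$ is identically zero.

Suppose not. Let $N$ be the order of $p(-\la^2)$ when $\la$ and $\partial_y$ both have order one. In the terms of order $N$, replace $\la$ by $1$ and $\partial_y$ by $\xi$. This gives a holomorphic function $\sigma(y,\xi)\not\equiv0$. By transversality, $\rho|_Z$ is strictly plurisubharmonic, so the graph $\xi=2\partial_y\rho$ is totally real of maximal dimension. Hence $|\sigma(y,2\partial_y\rho)|\ge c>0$ on some nonempty open set $Y\subset Z$.

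Let $u_0=\phi_j|_Z$, so that $p(-\la_j^2)u_0=0$. For $y_1\in Y$, apply Cauchy's estimates to $e^{-2\la_j\partial\rho(y_1)\cdot(y-y_1)}u_0$ on the ball of radius $\la_j^{-1/2}$ about $y_1$. The equation gives
$$|u_0e^{-\la_j\rho}|(y_1)\le C\la_j^{-1/2}\sup_{|y-y_1|\le\la_j^{-1/2}}|u_0e^{-\la_j\rho}|.$$
Iterating this from \eqref{eq:growth}, we get $u_0=O(\la_j^{-\infty})e^{\la_j\rho}$ locally uniformly on $Y$. By Cauchy's estimates and \eqref{eq:rec}, all derivatives of $\phi_j$ of order at most $2m$ satisfy the same bound on $Y$.

Now take $\chi$ supported in $Y$ in Step 3. The Taylor coefficients of $a_j$ at $0$ tend to zero up to order $2m$, so $E(t)=O(|t|^{4m+2})$. This contradicts \eqref{eq:E} and proves the claim.

\subsubsection{Step 5: The invariant algebra}
Suppose that $T_k\ne0$ for some odd $k\le2m+1$. Take the least such $k$, and write $2m+1-k=2q$. Give $z$ weight $2$, and give $b_{l-1}$ and $L_{l-2}$ weight $l$. By \eqref{eq:rec}, each monomial of $p$ has weight $2m+1$, so it contains a factor of odd weight. The nonzero monomials of degree $q$ in $z$ therefore contain exactly one other factor, namely $b_{k-1}$ or $L_{k-2}$. Their sum $p_q$ can thus be computed by treating $T_k$ as a first-order perturbation of $T_0:=\partial_x^2-\frac{2m}x\partial_x$.

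The even solution of $T_0J=zJ$ with $J(0)=1$, and its square, are
$$J=\sum_{l\geq0}\frac{(zx^2/4)^l}{l!\,(\frac12-m)_l},\qquad J^2=\sum_{l\geq0}\alpha_l\,(zx^2/4)^l,\qquad\alpha_l=\frac{(l-2m)_l}{l!\,(\frac12-m)_l^2}.$$
Here $(\cdot)_l$ is the rising factorial, and the formula for $\alpha_l$ is the Chu--Vandermonde identity. Note that $\alpha_l\ne0$ for $l\le m$. The first-order correction $v$ to $Ju_0$ satisfies
$$(T_0-z)v+T_k(Ju_0)=-x^{2m-1}p_qu_0+O(x^{2m}).$$
Multiply by $x^{-2m}J$ and take the residue at $x=0$. The first term becomes $\partial_x\big(x^{-2m}(Jv'-J'v)\big)$, which has no residue. We obtain
$$-p_q=\alpha_q\,(z/4)^q\,(q\,b_{k-1}+L_{k-2}).$$
This operator is zero by Step 4. Applying it to the constant $1$ gives $q\,b_{k-1}=0$, and then $L_{k-2}=0$. Since $T_k\neq0$, we must have $q=0$. In all cases, therefore,
\begin{equation}\label{eq:even}
T_1=T_3=\dots=T_{2m-1}=0,\qquad T_{2m+1}=b_{2m}\,x^{2m}\partial_x.
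\end{equation}

Let $\mathcal B$ be the set of holomorphic germs with $u_1=u_3=\dots=u_{2m-1}=0$, that is, the germs that are even in $x$ modulo $x^{2m+1}$. It is an algebra, and it contains every eigenfunction by \eqref{eq:rec} and \eqref{eq:even}. The operator $T_0$ preserves $\mathcal B$, because it preserves even germs and kills $x^{2m+1}$. For even $k\ge2$, the operator $T_k$ preserves parity and does not lower the order in $x$. For odd $k$, it maps $\mathcal B$ into the multiples of $x^{2m+1}$, by \eqref{eq:even} and because $u_1=0$. So $\Delta\mathcal B\subset\mathcal B$. Together with Lemma \ref{lem:member}, this proves Proposition \ref{prop:poles}. \qed

\subsection{The final step}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu_1\ge\dots\ge\mu_n\ge1$ be integers, and let $u_j\in V_{\mu_j}$ have norm one. Put $f=\prod_j u_j$ and $\Lambda=\sum_j\mu_j$. Choose $\eta>0$ with $[\tau-3\eta,\tau+3\eta]\subset(0,R)$. Use the first bound in \eqref{eq:growth} for $u_1$ and the second for the other factors. For $s$ in this interval we get
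$$I_f(s)\le C^n\,e^{s\Lambda}\,\mu_1^{-\kappa}\prod_{j\ge2}\mu_j^\kappa.$$
By Proposition \ref{prop:poles}, we may apply \eqref{eq:coeff} to $f$. We take $s=\tau+2\eta$ if $\la\ge\Lambda$, and $s=\tau-2\eta$ otherwise. Since $\la/\mu_1\le n+|\la-\Lambda|$, this gives
\begin{equation}\label{eq:block}
\|\Pi_\la f\|\le C^n\,(n+|\la-\Lambda|)^\kappa\,e^{-\tau(\la-\Lambda)-\eta|\la-\Lambda|}\prod_{j\ge2}\mu_j^\kappa.
\end{equation}
Summing over $\la$, we conclude that
\begin{equation}\label{eq:cluster}
\|u_1\cdots u_n\|_\tau\le K^n\,e^{\tau\Lambda}\prod_{j\ge2}\mu_j^\kappa.
\end{equation}
The choice $u_j=\phi_{k_j}$, $\mu_j=\lfloor\la_{k_j}\rfloor+1$ gives \eqref{eq:main}, with $Ke^\tau$ in place of $K$.
\end{proof}

\section{Optimality of the radius}

In this section we prove Theorem \ref{thm:converse} and Corollary \ref{cor:constants}.

\subsection{First reductions}\label{sec:reductions}
Theorem \ref{thm:main} gives (a)$\Rightarrow$(b). Expanding both factors and using Weyl's law gives (b)$\Rightarrow$(c). If (c) holds, then multiplication on $\A_r$ is separately continuous by the closed graph theorem, and hence jointly continuous. So for each $c<r$ there is $s<r$ with $\|uv\|_c\le K\|u\|_s\|v\|_s$, which implies (d).

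From now on we assume (d). We also have the trivial bound $|\int\phi_i\phi_j\phi_l|\le\|\phi_l\|_{L^\infty}\le C(1+\la_l)^d$. Take the geometric mean of the two bounds, with weight $\tau/c$ on (d) and with $c$ close to $r$. For all $0<\tau<r$ and $\eps>0$, we obtain
\begin{equation}\label{eq:H}
\Big|\int_M\phi_i\phi_j\phi_l\Big|\le C_{\tau,\eps}\,e^{-\tau\la_i+(\tau+\eps)(\la_j+\la_l)}.
\end{equation}
We show that \eqref{eq:H} implies $r\le R$.

\subsection{Extension along geodesics}

\begin{proposition}\label{prop:geodesic}
Assume \eqref{eq:H}, and let $0<\sigma<\tau'<r$. For all $k,l\geq0$ and all unit-speed geodesics $\gamma$,
$$|(\phi_l\circ\gamma)^{(k)}(0)|\le C_{\sigma,\tau'}\,k!\,\sigma^{-k}e^{\tau'\la_l}.$$
\end{proposition}

\begin{proof}
Choose $\tau<\tau'$ and $\theta<1$ with $\theta\tau>\sigma$. The family $\mathcal F=\{e^{-\tau'\la_l}\phi_l\}_{l\geq0}$ is uniformly bounded on a thin tube. By \eqref{eq:H} and the symmetry in $i$ and $j$, for all small $\eps>0$,
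\begin{equation}\label{eq:matrix}
|\langle f\phi_j,\phi_i\rangle|\le C_\eps\,e^{-\tau|\la_i-\la_j|+\eps\la_j},\qquad f\in\mathcal F.
\end{equation}

We next choose a bounded family $\mathcal S$ of real functions in a finite-dimensional subspace of $\V$ with two properties: $|dS|\le1$ on $M$ for all $S\in\mathcal S$, and every covector of length $\theta$ is $dS(x)$ for some $S\in\mathcal S$. A given covector of length $\theta$ is a differential of some smooth function with $|dS|<1$ everywhere. Approximate this function in $C^1$ by an element of $\V$, and add small multiples of $d$ eigenfunctions with independent differentials at $x$. This covers a neighbourhood of the covector, and compactness gives $\mathcal S$.

Regard $f\in\mathcal F$ as a multiplication operator, and let $\ad^kf$ be its $k$-fold commutator with $\Delta$. This is a differential operator of order at most $k$. Its principal symbol is $(-2\ii)^k$ times the $k$-th derivative of $f$ along the geodesic flow. For $x\in M$ and $S\in\mathcal S$, set
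$$q_k(h):=\frac{e^{-\ii\la S(x)}\big((\ad^kf)\,e^{\ii\la S}\big)(x)}{k!\,(2\la)^k},\qquad\la=\frac kh.$$
Then $q_k$ is a polynomial in $h$. If $\gamma(0)=x$ and $\nabla S(x)=\theta\dot\gamma(0)$, then $|q_k(0)|=\theta^k|(f\circ\gamma)^{(k)}(0)|/k!$. Consider the subharmonic functions
$$U_k(h):=\frac1k\log\sup_{x,S,f}|q_k(h)|,\qquad k\geq1.$$

For $|h|=1$ we have $|e^{\pm\ii\la S}|\le C^k$ on a thin tube. Expand $\ad^kf=\sum_l(-1)^l\binom kl\Delta^{k-l}f\Delta^l$. Each application of $\Delta$ costs a factor $Ck^2$ when the tube shrinks by $c/k$. Hence $U_k\le C_0$ on the closed unit disc, with $C_0$ independent of $k$.

Now let $h>0$ be small, and put $D=|\la_i-\la_j|$. The inequalities $X^k\le e^{k(X-1)}$ and $X^k\le k!\,e^X$ for $X\geq0$ give
$$\frac{|\la_i^2-\la_j^2|^k}{k!\,(2\la)^k}\le\frac{D^k}{k!}\Big(\frac{2\la_j+D}{2\la}\Big)^k\le(\tau-h)^{-k}\,e^{(\tau-h/2)D+h\la_j-k}.$$
The matrix entries of $\ad^kf$ are $(\la_i^2-\la_j^2)^k\langle f\phi_j,\phi_i\rangle$. Also $\sum_ie^{-hD/2}\|\phi_i\|_{L^\infty}$ grows at most polynomially in $\la_j$. Thus \eqref{eq:matrix} and Theorem \ref{thm:BdM} give
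$$|q_k(h)|\le C_{\eps,h}\,(\tau-h)^{-k}e^{-k}\,\|e^{\ii\la S}\|_{h+2\eps}\le C_{\eps,h}\,(\tau-h)^{-k}e^{-k}\sup_{X_{h+3\eps}}|e^{\ii\la S}|.$$
Since $|dS|\le1$, we have $|\Im S|\le\rho+C\rho^2$ near $M$. Letting $k\to\infty$ and then $\eps\to0$, we find
$$\limsup_{k\to\infty}U_k(h)\le-\log(\tau-h)+Ch.$$

To pass to $h=0$, remove a segment $[h_1,h_2]$ from the unit disc, with $0<h_1<h_2$ small. Let $\varpi$ be its harmonic measure seen from $0$. Subharmonicity and Fatou's lemma give
$$\limsup_{k\to\infty}U_k(0)\le\varpi\big(-\log(\tau-h_2)+Ch_2\big)+(1-\varpi)C_0.$$
A segment is not thin at its endpoint, so $\varpi\to1$ as $h_1\to0$. Letting $h_2\to0$ afterwards, we get $\limsup_k U_k(0)\le-\log\tau$. Since $\theta\tau>\sigma$, the proposition follows.
\end{proof}

Thus $\phi_l\circ\gamma$ extends holomorphically to the strip $|\Im\zeta|<r$. For $0<\sigma<r$ and $\eps>0$, uniformly in $\gamma$ and $l$,
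\begin{equation}\label{eq:strip}
|(\phi_l\circ\gamma)(\zeta)|\le C_{\sigma,\eps}\,e^{(\sigma+\eps)\la_l}\qquad\text{for }|\Im\zeta|\le\sigma.
\end{equation}

\subsection{Construction of the tube}
We use a classical fact on separate analyticity, which goes back to Bernstein.

\begin{lemma}\label{lem:bernstein}
Let $N$ be a real-analytic manifold and $D\subset\C$ a domain. Let $F(v,\zeta)$ be locally bounded on $N\times D$ and holomorphic in $\zeta$. If $F$ is real-analytic on $N\times D_0$ for some nonempty open $D_0\subset D$, then $F$ is real-analytic on $N\times D$.
\end{lemma}

\begin{proof}
Suppose that $F$ is real-analytic near $(v_0,\zeta_0)$ and that $D$ contains the closed disc of radius $\varrho$ about $\zeta_0$. The Taylor coefficients $F_k(v)$ at $\zeta_0$ are holomorphic and $O(C^k)$ on a fixed complex neighbourhood of $v_0$. They are $O(\varrho^{-k})$ for real $v$. By the two-constants theorem, they are $O((\varrho-\eps)^{-k})$ on a smaller complex neighbourhood. So $F$ is real-analytic near $(v_0,\zeta)$ for all $\zeta$ in the open disc. A chain of discs completes the proof.
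\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:converse}]
For $v\in SM$ and $0\le s<r$, define $\phi_l(sv):=(\phi_l\circ\gamma_v)(\ii s)$. This agrees with the holomorphic extension near $M$. It is holomorphic on each leaf, and it is real-analytic on $X_r$ by Lemma \ref{lem:bernstein}. Let $\mathcal L_z$ be the complex span of the covectors $d\phi_l(z)$. We show that $\mathcal L$ extends from a dense set to the $(1,0)$ cotangent bundle of an adapted structure on $X_r$.

\emph{A complex structure on a dense set.} The $d\phi_l$ span $T^*M$, so near $M$ the space $\mathcal L_z$ is the $(1,0)$ cotangent space. By analytic continuation, $\dim\mathcal L_z\le d$ everywhere. Let $\Omega$ be the open set where $\mathcal L_z+\overline{\mathcal L_z}$ has dimension $2d$. It contains a neighbourhood of $M$, so by analyticity it is dense in each leaf. Near any point of $\Omega$, some $d$ of the $\phi_l$ form complex coordinates in which all the others are holomorphic. This makes $\Omega$ a complex manifold.

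The identities $(\rho\,d\rho-\ii\Theta)\wedge d\phi_{l_1}\wedge\dots\wedge d\phi_{l_d}=0$ hold near $M$ by \eqref{eq:kahler}, and hence everywhere. On $\Omega$, the form $\rho\,d\rho-\ii\Theta$ therefore has type $(1,0)$, and so it equals $\partial\rho^2$. Consequently $\omega=\ii\partial\bar\partial\rho^2$ on $\Omega$.

\emph{Positivity.} The functions $\Psi_\la=\frac1{2\la}\log\sum_{\la_l\le\la}|\phi_l|^2$, $\la\geq1$, are plurisubharmonic on $\Omega$ and subharmonic on each leaf. They are uniformly bounded below because of $\phi_0$. By \eqref{eq:strip}, $\Psi_\la\le\rho+o(1)$ locally uniformly. On a given leaf, every $L^1_{\rm loc}$ limit of $\Psi_\la-\Im\zeta$ is therefore a nonpositive subharmonic function. It vanishes near the real axis by Theorem \ref{thm:weyl}, so it vanishes identically.

By dominated convergence, $\Psi_\la\to\rho$ in $L^1_{\rm loc}(X_r\setminus M)$. Thus $\rho$, and with it $\rho^2$, is plurisubharmonic on $\Omega\setminus M$. Since $\omega$ is nondegenerate, it is a K\"ahler form on $\Omega$. In other words, $\mathcal L_z$ is a positive complex Lagrangian subspace for every $z\in\Omega$.

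\emph{Removing the exceptional set.} We use the description of adapted structures by curves in the Siegel domain, as in \cite{LS}. Over a small open set $N\subset SM$, fix a real-analytic symplectic frame of $T^*(TM)$. In this frame, the positive Lagrangians are the graphs, over a fixed positive Lagrangian, of the symmetric complex matrices of norm less than $1$.

For $\zeta=t+\ii s$ with $0<s<r$, the map $\Phi_\zeta(v)=s\dot\gamma_v(t)$ is a diffeomorphism of $TM$ with $\Phi_\zeta^*\omega=s\omega$. For $v\in N$, the space $\Phi_\zeta^*\mathcal L_{\Phi_\zeta(v)}$ is spanned by the covectors $d_v\big[(\phi_l\circ\gamma_v)(\zeta)\big]$, which are holomorphic in $\zeta$. Its matrix $W(v,\zeta)$, defined when $\Phi_\zeta(v)\in\Omega$, is thus the restriction of a meromorphic function of $\zeta$ on the strip $0<\Im\zeta<r$. This function has norm less than $1$ on a dense set. So it has no poles, and by the maximum principle its norm is less than $1$ everywhere.

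The matrix $W$ is real-analytic in $(v,\zeta)$ for small $\Im\zeta$, and hence on the whole strip by Lemma \ref{lem:bernstein}. Taking $\zeta=\ii s$, we see that the complex structure of $\Omega$ extends to a real-analytic almost complex structure on $X_r$. Its integrability, the holomorphy of the leaves and the holomorphy of the $\phi_l$ are analytic identities that hold near $M$. They therefore hold on $X_r$, which means that $r\le R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constants}]
Theorem \ref{thm:main} gives \eqref{eq:GrS} for $a<R$. For $c<R$, it also gives \eqref{eq:CP}, up to a factor $K^n$, with any $C>c$. No $C<c$ is admissible, since multiplication by $\phi_1$ would then be a Hilbert--Schmidt operator.

Conversely, suppose that \eqref{eq:GrS} holds with $a=r$, or that $c=r$ admits every $C>r$. Taking geometric means as in Section \ref{sec:reductions} gives \eqref{eq:H}, which is trivial when an index is zero. Hence $r\le R$.
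\end{proof}

\section{Sharpness of the power and an example}

\subsection{The exponent $(d-1)/4$}\label{sec:power}
Fix $0<s<r_0$ and $z\in\partial X_s$. By Theorem \ref{thm:weyl}, for infinitely many $\mu$ there is a real $u\in V_\mu$ of norm one with $|u(z)|\ge c\mu^\kappa e^{s\mu}$. Let $f$ be a product of $n$ such functions, with $\mu_1\ge\dots\ge\mu_n$ and $\Lambda=\sum_j\mu_j$. By \eqref{eq:growth},
$$c^n\prod_{j\ge1}\mu_j^\kappa\le e^{-s\Lambda}|f(z)|\le C\sum_\la\la^\kappa e^{s(\la-\Lambda)}\|\Pi_\la f\|.$$
By \eqref{eq:block} with $\tau=s$, there is $D_n$, independent of the $\mu_j$, such that the terms with $|\la-\Lambda|>D_n$ contribute at most half of the left side. So $\|\Pi_\la f\|\ge c_n\prod_{j\ge2}\mu_j^\kappa$ for some $\la$ with $|\la-\Lambda|\le D_n$.

Thus, for each fixed $n$ and $\tau$, the bound \eqref{eq:cluster} is attained up to a constant on every $M$. On the unit sphere, each nonzero $V_\mu$ is a single eigenspace. This proves Remark \ref{rem:sharp}.

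\subsection{A tube that contains poles}\label{sec:example}
We show that $Z$ can be nonempty. Let $a$ be large and $\eps=1/\cosh a$. On $(\R/2\pi\Z)^2$, take
$$g=dx^2+\frac{dy^2}{q(x)},\qquad q=\theta^4,\qquad\theta(x)=(1-\eps\cos x)\exp\Big(-\frac{\eps\cos x}{2(1-\eps^2)}\Big).$$
The eigenspaces are spanned by functions $e^{\ii ny}u(x)$ with $u''-2(\theta'/\theta)u'+(\la^2-n^2q)u=0$. The zeros of $\theta$ are the points $\pm\ii a+2\pi\Z$. They are simple, and $\theta''$ vanishes at each of them. In a coordinate $x$ centred at a zero, the equation reads
$$u''-\big(2/x+O(x)\big)u'+\big(\la^2+O(x^4)\big)u=0.$$
The exponents are $0$ and $3$, and no logarithm appears. So every solution is entire, and $u'(\pm\ii a)=0$.

The geodesic with initial data $(x_0,y_0,\xi,\eta)$ solves $\ddot x=-\frac12\eta^2q'(x)$, $\dot x(0)=\xi$ and $\dot y=\eta q(x)$. For $|\Im x|\le a+5$ we have $|q-1|+|q'|\le Ce^{|\Im x|-a}$. Take complex data within distance $1$ of real data whose momenta satisfy $\xi_0^2+\eta_0^2\le(a+2)^2$. Then $|\eta|^2\le Ca(a+3-|\xi_0|)$. A continuity argument shows that the solution exists along the time segment $[0,\ii]$, with
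$$|x(\ii)-x_0-\ii\xi|\le\frac{C|\eta|^2e^{|\xi_0|-a}}{(1+|\xi_0|)^2},\qquad|y(\ii)-y_0-\ii\eta|\le\frac{C|\eta|\,e^{|\xi_0|-a}}{1+|\xi_0|}.$$
Both bounds are $O(a^{-1/2})$. By Cauchy's estimates, the time-$\ii$ map is a local diffeomorphism from $X_{a+1}$ to $(\C/2\pi\Z)^2$, and the complex structure it pulls back is adapted. Hence $R\ge a+1$, while $Z$ contains the vector with $x_0=\eta=0$ and $\xi=a$, at which $\rho=a$.

Every eigenfunction satisfies $\partial_x\phi=0$ at that point. By \eqref{eq:growth}, so does every element of $\A_s$ for $s>a$. The holomorphic function $e^{\ii x}$ does not. Thus the conclusion of Theorem \ref{thm:BdM} fails for $a<s<R$, although Theorem \ref{thm:main} holds throughout that range.

\end{document}
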